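\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bNE}{\overline{N\!E}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On the cone of curves of a product of two curves}
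\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth complex projective surface with an ample class $H$,
and let $N^1(X)$ be the space of real divisor classes modulo numerical
equivalence. The \emph{positive cone}
$$
   \Pos(X)=\{D\in N^1(X)\mid D^2\ge 0,\ DH\ge 0\}
$$
lies between the nef cone and the closed cone of curves,
$$
   \Nef(X)\subset\Pos(X)\subset\bNE(X)\ ,
$$
and the three cones agree precisely when $X$ carries no
\emph{negative curve}, i.e.\ no irreducible curve of negative
self-intersection. Negative curves are hard to control. It is not even
known whether their self-intersection numbers on a given surface are
bounded from below; this is the Bounded Negativity Conjecture
(see \cite{BHK}).

The difficulty is present already for a product $X=C\times B$ of two
smooth curves, where
$$
   N^1(C\times B)\cong\bbR^2\oplus\big(\Hom(JB,JC)\otimes\bbR\big)\ .
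$$
If the Jacobians have no common isogeny factor, then $\bNE(X)$ is spanned
by the two fibre classes (cf.\ \cite[Sect.\ 5.1]{FM}). The problem is to
determine the cone when they do have a common factor. For $B=C$ this
question arose in Vojta's work on the Mordell conjecture \cite{Voj}
(see also \cite[Sect.\ 1.5]{Laz}). The closest earlier results are the
following:
\begin{itemize}
\item[(1)]
   If $\Hom(JB,JC)\ne0$, then $\bNE(C\times B)$ is not polyhedral. This is
   due to Rabindranath \cite{Rab} for $B=C$, and it follows in general
   from a theorem of Fallucca, Pignatelli and Polizzi
   \cite[Theorem A]{FPP}.
\item[(2)]
   Nef classes on $C\times C$ were constructed in \cite{Voj,Kou,Rab,FM}.
   For very general $C$ of genus at least $10$, Ciliberto and Kouvidakis
   \cite{CK} reduced the computation of the symmetric part of the nef cone
   to Nagata's conjecture, a proof of which has been announced in
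   \cite{OAI}.
\end{itemize}
Leaving aside products on which every class is a pullback from a product
of two elliptic curves, we know of no published case with
$\Hom(JB,JC)\ne0$ and both genera at least $2$ in which the whole cone has
been determined.

In this paper we solve the problem for generic products with a prescribed
common factor. We fix an abelian variety $A$ and an arbitrary curve $C$,
and we let $B$ be a very general complete intersection curve in $A$. One
hypothesis on $A$ is needed. We say that a polarized complex abelian
variety $(A,L)$ \emph{has an elliptic specialization}, if it is obtained
by base change from a polarized abelian scheme over a countable noetherian
local subring $S\subset\bbC$, whose geometric closed fibre is isogenous to
a product of elliptic curves. The residue field of $S$ may have any
characteristic. The hypothesis holds for the very general polarized abelian
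variety of any dimension and type, for all abelian varieties of CM type,
and for all abelian surfaces (Proposition \ref{examples}).

\begin{maintheorem}
Let $(A,L)$ be a polarized complex abelian variety of dimension $g\ge2$
which has an elliptic specialization. Then there is an integer $e\ge1$
with the following property. Let $C$ be any smooth projective curve, let
$m\ge6$ be a multiple of $e$, and let $B$ be the intersection of $g-1$
very general divisors in $|mL|$. Then:
\begin{itemize}
\item[\rm(a)]
   The surface $C\times B$ has Picard number $2+\rk\Hom(A,JC)$ and
   contains no negative curve. So
   $$
      \Nef(C\times B)=\Pos(C\times B)=\bNE(C\times B)\ .
   $$
\item[\rm(b)]
   An irreducible curve on $C\times B$ is ample, unless it is a fibre of
   one of the projections or lies in a fibre of a morphism from
   $C\times B$ onto an elliptic curve.
\end{itemize}
If $(A,L)$ is very general in its moduli space, then one can take $e=1$,
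and the fibres of the projections are the only irreducible curves which
are not ample.
\end{maintheorem}

Part (a) supplements the Castelnuovo--Severi inequality
$\Gamma^2\le2d_1d_2$ for a correspondence $\Gamma$ of degrees $d_1,d_2$
by the lower bound $\Gamma^2\ge0$. In particular, it proves the Bounded
Negativity Conjecture for these surfaces. Part (b) concerns the boundary
of the cone. For example, if $(A,L)$ is very general and $\Hom(A,JC)\ne0$,
then every boundary ray apart from the two fibre rays is strictly nef and
contains no effective class.

Note that the meaning of ``very general'' has to depend on $C$, since the
diagonal of $B\times B$ is a negative curve. The theorem makes no
statement about special pairs such as $B=C$, and we do not know whether
the hypothesis on $A$ can be removed.

The proof is by specialization. We degenerate first $A$ together with $C$,
and then $B$, until the correspondence breaks into pieces whose classes
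come from products of two elliptic curves. Degenerating the curve is a
standard tool in this subject (cf.\ \cite{CK}), and the use of reducible
complete intersections goes back at least to Mehta and Ramanathan
\cite{MR}.

\medskip\noindent\emph{Notation and Conventions.}
Sections \ref{sect rank one}--\ref{sect ci} are valid in every
characteristic. Unless stated otherwise, the factors of a product of curves
are smooth, projective and connected. Tensor products of line bundles are
written as sums, and $\equiv$ stands for numerical equivalence. The dual of
an abelian variety $A$ is $\widehat A=\Pic^0(A)$. For general facts on
abelian varieties we refer to \cite{Mum}.

Let $D$ be a divisor or line bundle on a product $C\times W$. For $w\in W$
and $c\in C$ we write $D_w\in\Pic(C)$ and $D^c\in\Pic(W)$ for its
restrictions to $C\times\{w\}$ and $\{c\}\times W$. If $W=B$ is a curve,
then $D$ defines a homomorphism
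$$
   \phi_D:JB\to JC\ ,\quad b-b'\mapsto D_b-D_{b'}\ ,
$$
which vanishes if and only if $D$ is a sum of pullbacks from the factors.
We call $\dim\im\phi_D$ the \emph{rank} of $D$. Exchanging the factors
replaces $\phi_D$ by its transpose and does not change the rank.

We use the following facts on valuations without further comment. If
$\cO$ is a noetherian local domain which is not a field, and $K$ is a
finitely generated extension of its fraction field, then $\cO$ is
dominated by a discrete valuation ring with fraction field $K$
\cite[II, 7.1.7]{EGA}. Every discrete valuation ring is dominated by a
complete one with algebraically closed residue field
\cite[$0_{\rm III}$, 10.3.1]{EGA}.


\section{Correspondences of rank at most one}\label{sect rank one}

This section treats the correspondences to which all others will be
reduced. We work over an algebraically closed field.

Let $P\subset JC$ be an abelian subvariety of dimension one. The dual of
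the inclusion, composed with an Abel--Jacobi map, is a morphism
$u_P:C\to\widehat P$ with $u_P^*\Pic^0(\widehat P)=P$. We put
$$
   V_P=u_P^*\Pic(\widehat P)\otimes\bbQ\ \subset\ \Pic(C)\otimes\bbQ\ .
$$
The elements of degree zero in $V_P$ form the subspace $P\otimes\bbQ$.
If $u:C\to E$ is any morphism to an elliptic curve with $u^*\Pic^0(E)=P$,
then by duality $u$ is the composition of $u_P$ with a finite morphism
$\widehat P\to E$. Hence
\begin{equation}\label{VP}
   u^*\Pic(E)\otimes\bbQ=V_P\ .
\end{equation}

\begin{lemma}\label{rank one}
Let $\Gamma$ be an effective divisor on $C\times B$.
\begin{itemize}
\item[\rm(a)]
   If $\Gamma$ has rank at most one, then $\Gamma$ is nef. In particular
   $\Gamma^2\ge0$.
\item[\rm(b)]
   Suppose that $\Gamma$ has rank one and that $\Gamma^2=0$, and let
   $P=\im\phi_\Gamma$. Then a positive multiple of $\Gamma$ is a sum of
   fibres of a morphism from $C\times B$ onto an elliptic curve, and
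   $\Gamma_b\in V_P$ for all $b\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In rank zero, $\Gamma$ is numerically a non-negative combination of
the two fibre classes. In rank one, let $P=\im\phi_\Gamma$, fix
$b_0\in B$, and consider the finite surjective morphism
$$
   \pi:C\times B\to\widehat P\times P\ ,\quad
   (c,b)\mapsto\big(u_P(c),\,\Gamma_b-\Gamma_{b_0}\big)\ .
$$
The pullback of the Poincar\'e bundle defines the homomorphism
$\phi_\Gamma$ up to sign, and both fibre classes of $C\times B$ are
pullbacks of rational classes. Therefore $\Gamma\equiv\pi^*D$ for a
rational class $D$, and then $(\deg\pi)D\equiv\pi_*\Gamma$. Effective
divisors on an abelian surface are nef, so $D$ and $\Gamma$ are nef.

(b) Now $\pi_*\Gamma$ is an effective divisor of square zero on an abelian
surface, hence a sum of translates of one elliptic curve. Dividing by this
curve, we obtain a morphism from $C\times B$ onto an elliptic curve which
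contracts every component of $\Gamma$. Let $\psi:C\times B\to E$ be the
fibration in its Stein factorization, so that $E$ is a smooth curve of
genus at least one. As $\Gamma^2=0$, Zariski's Lemma gives
$n\Gamma=\psi^*\Delta$ for some $n>0$ and some divisor $\Delta$ of positive
degree on $E$.

Non-constant morphisms from $C$ to a curve of genus at least two do not
deform. So if $E$ had genus at least two, then $\psi$ would factor through
a projection and $\Gamma$ would have rank zero. Thus $E$ is elliptic, and
by rigidity $\psi(c,b)=u(c)+v(b)$. Both $u$ and $v$ are non-constant,
again because the rank is not zero. Writing $t_x$ for the translation by
$x$, we have
$$
   n\Gamma_b=u^*t_{v(b)}^*\Delta\ .
$$
This shows that $u^*\Pic^0(E)=P$, and \eqref{VP} yields $\Gamma_b\in V_P$.
\end{proof}


\section{Degenerations of one factor}\label{sect deg}

If only one of the two factors degenerates, then the total space of the
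product can be taken to be regular. The self-intersection of a
correspondence is then a sum of contributions from the components of the
special fibre:

\begin{lemma}\label{additivity}
Let $R$ be a discrete valuation ring with algebraically closed residue
field. Let $\cY$ and $\cZ$ be flat projective curves over $R$ with smooth
and geometrically connected generic fibres $Y$ and $Z$. Suppose that $\cY$
is smooth over $R$, with special fibre $Y_0$, and that $\cZ$ is regular.
Denote by $Z_j$ the normalizations of the components of the special fibre
of $\cZ$, and by $n_j$ their multiplicities.
\begin{itemize}
\item[\rm(a)]
   Let $\Gamma$ be an effective divisor on $Y\times Z$. Its closure $\cG$
   in $\cY\times_R\cZ$ is a Cartier divisor, which pulls back to an
   effective divisor $\Gamma_j$ on each $Y_0\times Z_j$, and
   $$
      \Gamma^2=\sum_j n_j\Gamma_j^2\ .
   $$
\item[\rm(b)]
   A line bundle on $\cY\times_R\cZ$ which is trivial on $Y\times Z$ is a
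   pullback from $\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}
The scheme $\cY\times_R\cZ$ is smooth over $\cZ$ and hence regular. The
components of its special fibre are the pullbacks of those of $\cZ$, and
they have the same multiplicities. This gives (b). The Cartier divisor
$\cG$ contains none of these components, so the $\Gamma_j$ are effective.
The formula in (a) expresses the fact that $\cO(\cG)$ has the same
self-intersection number on both fibres of a flat projective family.
\end{proof}

We recall two facts on models of curves
\cite[Sects.\ 8.3, 10.3 and 10.4]{Liu}. First, an integral flat projective
curve with smooth generic fibre over a complete discrete valuation ring is
dominated by a regular one with the same generic fibre. Second, a curve of
genus at least two acquires a semistable model after a finite extension.
After any further extension of discrete valuation rings, a semistable model
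has a regular resolution in which all new components are projective lines.

The two lemmas already give a criterion which applies over countable
fields, for instance over number fields.

\begin{proposition}\label{criterion}
Let $C$ and $B$ be curves over a discretely valued field $K$. Suppose that
$C$ has a smooth model, and that $B$ has a semistable model whose geometric
special fibre has only components of geometric genus at most one. Then
$(C\times B)_{\overline K}$ contains no negative curve.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a curve on $(C\times B)_{\overline K}$. Extend the
valuation ring so that $\Gamma$ is defined over its fraction field and its
residue field is algebraically closed. Resolve the model of $B$ and apply
Lemma \ref{additivity}. All $Z_j$ have genus at most one, so all $\Gamma_j$
have rank at most one. Hence $\Gamma^2\ge0$ by Lemma \ref{rank one}.
\end{proof}


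\section{Complete intersection curves in abelian varieties}\label{sect ci}

Throughout this section $A$ is an abelian variety of dimension $g\ge2$ over
an algebraically closed field $\kappa$, $L$ is an ample line bundle on $A$,
and $m\ge6$. We put $\Pi=|mL|^{g-1}$ and fix an algebraically closed field
$\Omega$ containing the function field $\kappa(\Pi)$. The generic point of
$\Pi$ defines a curve $B\subset A_\Omega$, which we call the \emph{generic
complete intersection}.

Since $mL$ is very ample, $B$ is smooth and connected. It has positive
intersection number with every non-zero effective divisor, so it lies in no
translate of a proper abelian subvariety. Thus $JB\to A_\Omega$ is
surjective, and the restriction map $\widehat A_\Omega\to JB$ has finite
kernel.

Let $C$ be a curve defined over $\kappa$. We say that a divisor $\Gamma$ on
$C_\Omega\times B$ \emph{comes from $A$}, if there are an integer $n>0$ and
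line bundles $M$ on $(C\times A)_\Omega$ and $T$ on $B$ such that
\begin{equation}\label{from A}
   \cO(n\Gamma)\cong M|_{C_\Omega\times B}+pr_B^*T\ .
\end{equation}
The rank of $\Gamma$ is then the dimension of the image of
$$
   \phi:A\to JC\ ,\quad x\mapsto M_x-M_0\ .
$$
Like every homomorphism between abelian varieties defined over $\kappa$,
the map $\phi$ is itself defined over $\kappa$.

Finally, we call a line bundle on $A$ \emph{split}, if it is isomorphic to
$\sum_jq_j^*N_j$, where
$$
   q=(q_1,\dots,q_g):A\to E_1\times\dots\times E_g
$$
is an isogeny onto a product of elliptic curves and $N_j$ is a line bundle
of degree at least $3$ on $E_j$. As $q^*$ is surjective on $\Pic^0$, this
property depends only on the algebraic equivalence class. Positive
multiples of a split line bundle are split.

\begin{lemma}\label{split}
If $A$ is isogenous to a product of elliptic curves, then $eL$ is split for
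some $e\ge1$.
\end{lemma}

\begin{proof}
Choose an elliptic curve in $A$, pass to its complementary abelian
subvariety with respect to $L$, and repeat. This gives an isogeny
$\iota:E_1\times\dots\times E_g\to A$ such that $\iota^*L$ is a product
polarization. Choose an isogeny $q$ in the opposite direction such that
$\iota q$ is multiplication by an integer $d$. Then
$d^2L\equiv q^*\iota^*L$, and we can take $e=3d^2$.
\end{proof}

The main step towards the theorem is the following.

\begin{proposition}\label{split case}
Suppose that $mL$ is split. Let $C$ be a curve defined over $\kappa$, and
let $\Gamma$ be an effective divisor on $C_\Omega\times B$ which comes from
$A$ and has rank at least two. Then $\Gamma^2>0$.
\end{proposition}

\begin{proof}
Write $mL\cong\sum_jq_j^*N_j$, and let $n,M,T,\phi$ be as above. Let $F_j$
be the reduced neutral component of $\bigcap_{i\ne j}\ker q_i$. The
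elliptic curves $F_1,\dots,F_g$ generate $A$, and $\dim\phi(A)\ge2$. After
renumbering, we may therefore assume that
$$
   P=\phi(F_1)\quad\mbox{and}\quad\phi(F_2)
$$
are distinct elliptic curves in $JC$.

We may also assume that $F_2(\kappa)$ contains a point $y$ of infinite
order. Indeed, we can replace $\kappa$ and $\Omega$ by the algebraic
closures of $\kappa(\tau)$ and $\Omega(\tau)$ for an indeterminate $\tau$.
The curve $B$ stays generic, and every new point of $F_2$ has infinite
order. Since $F_2\to JC/P$ has finite kernel, we have
\begin{equation}\label{y}
   \phi(y)\notin P\otimes\bbQ\quad\mbox{in }JC\otimes\bbQ\ ,
\end{equation}
and this remains true over every extension of $\kappa$.

We now construct a special complete intersection. For $1\le i\le g-1$ and
$1\le j\le g$ choose divisors $\Delta_{ij}\in|N_j|$ such that
\begin{itemize}
\item
   $0\in\Delta_{i,i+1}$ for all $i$, and $q_2(y)\in\Delta_{1,2}$;
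\item
   for each $j$ the divisors $\Delta_{1j},\dots,\Delta_{g-1,j}$ are
   pairwise disjoint.
\end{itemize}
This is possible because $\deg N_j\ge3$: one chooses the
$\Delta_{i,i+1}$ first and takes the remaining divisors general. Put
$$
   D_i=\sum_jq_j^*\Delta_{ij}\in|mL|\qquad\mbox{and}\qquad
   G=D_1\cap\dots\cap D_{g-1}\ .
$$
A point $x$ lies on $G$ if and only if for every $i$ there is an index
$j(i)$ with $q_{j(i)}(x)\in\Delta_{i,j(i)}$. By disjointness the indices
$j(i)$ are distinct. So the support of $G$ is a finite union of translates
of the curves $F_j$. Taking $j(i)=i+1$, we see that $G$ contains both $F_1$
and $y+F_1$.

Let $R$ be a complete discrete valuation ring with algebraically closed
residue field, which dominates the local ring of $\Pi$ at
$(D_1,\dots,D_{g-1})$ and over whose fraction field $\Gamma$, $M$, $T$ and
the isomorphism \eqref{from A} are defined. The universal complete
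intersection gives a subscheme of $A_R$ with generic fibre $B$ and special
fibre $G$. It is flat over $R$, as $G$ has the expected dimension. Let
$\cZ$ be a regular model dominating it, and let $\beta:\cZ\to A_R$ be the
induced morphism. In the notation of Lemma \ref{additivity}, each
$\beta(Z_j)$ is a point or a translate of one of the curves
$F_1,\dots,F_g$. Both $F_1$ and $y+F_1$ occur among these images.

We apply Lemma \ref{additivity} with $\cY=C_R$. Extend $M$ to a line bundle
$\cM$ on the regular scheme $(C\times A)_R$, and let $M'$ be its
restriction to the special fibre. The identity $M_x-M_0=\phi(x)$ extends
over $R$, so $M'_x-M'_0=\phi(x)$. By Lemma \ref{additivity}(b) there is a
line bundle $\cT$ on $\cZ$ with
$$
   \cO(n\cG)\cong(1\times\beta)^*\cM+pr_{\cZ}^*\cT\ .
$$
Consequently
\begin{equation}\label{fibres}
   n(\Gamma_j)_z=M'_0+\phi(\beta(z))\qquad\mbox{for all }z\in Z_j\ .
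\end{equation}
It follows that every $\Gamma_j$ has rank at most one. By
Lemma \ref{rank one}(a), all terms of the sum
$\Gamma^2=\sum n_j\Gamma_j^2$ are non-negative.

Suppose that $\Gamma^2=0$, so that $\Gamma_j^2=0$ for all $j$. If
$\beta(Z_j)$ is $F_1$ or $y+F_1$, then \eqref{fibres} shows that
$\im\phi_{\Gamma_j}=P$. We apply Lemma \ref{rank one}(b) to a component of
each kind, at points lying over $0$ and $y$ respectively, and find
$$
   M'_0\in V_P\qquad\mbox{and}\qquad M'_0+\phi(y)\in V_P\ .
$$
So $\phi(y)$ is an element of degree zero of $V_P$, i.e.\ it lies in
$P\otimes\bbQ$. This contradicts \eqref{y}.
\end{proof}

We will also need to know that the generic complete intersection detects
non-zero divisor classes on $A$. Statements of this kind are due to Weil
\cite{Wei}, and the gluing argument below is of the type used in \cite{MR}.
We give the proof, since we need this particular form in all
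characteristics.

\begin{lemma}\label{detect}
If a line bundle $\delta$ on $A_\Omega$ is trivial on $B$, then
$\delta\equiv0$.
\end{lemma}

\begin{proof}
We first reduce to the case where $\delta$ is defined over $\kappa$. Write
$\delta=\delta_0+\alpha$ with $\delta_0\in\Pic(A)$ and
$\alpha\in\widehat A(\Omega)$. The restriction map $\widehat A\to JB$ is
finite and is defined over $K=\kappa(\Pi)$, so $\alpha$ is defined over a
finite extension of $K$, of degree $d$ say. The norm of $\delta$ is trivial
on $B$ and has the form $d\delta_0+\alpha'$ with
$\alpha'\in\widehat A(K)$. Since $\Pi$ is rational,
$\widehat A(K)=\widehat A(\kappa)$. We replace $\delta$ by this norm.

Now $\delta L^{g-1}=0$. Moreover, by semicontinuity, $\delta$ has a
non-zero section on every one-dimensional intersection of $g-1$ divisors in
$|mL|$, over any extension of $\kappa$.

Let $Y\subset A$ be a smooth irreducible surface cut out by $g-2$ general
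divisors in $|mL|$, where $Y=A$ if $g=2$. The line bundles $3L$ and
$(m-3)L$ are very ample. A general pencil in $|(m-3)L|$ cuts out on $Y$ a
pencil with finite base locus and with smooth irreducible general member.
Let $\Sigma\subset Y$ be the finite set formed by the base points and the
points where two components of a member meet. Choose a smooth irreducible
curve $B'\subset Y$, cut out by a divisor in $|3L|$, which avoids $\Sigma$.
It meets every member of the pencil and avoids the base points, so it is
contained in no member.

Let $B''$ be the generic member of the pencil, defined over $\kappa(t)$.
Then $\delta$ has a non-zero section on the connected reduced curve
$B'_{\kappa(t)}\cup B''$. As $\delta$ has degree zero on both components,
this section vanishes nowhere. In particular $\delta|_{B'}$ is trivial.
After scaling, we may assume that the section agrees on $B'_{\kappa(t)}$
with a trivialization $s'$ defined over $\kappa$.

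The function field of $B''$ is $\kappa(Y)$. So the restriction of our
section to $B''$ is a rational section $s$ of $\delta|_Y$, whose divisor
consists of components of members of the pencil. The intersection
$B'_{\kappa(t)}\cap B''$ is the generic point of $B'$, and therefore
$s|_{B'}=s'$. Thus the divisor of $s$ restricts to zero on $B'$. But its
components meet $B'$ in sets which are non-empty, since $B'$ is ample, and
pairwise disjoint, since $B'$ avoids $\Sigma$. Hence the divisor of $s$ is
zero, and $\delta|_Y$ is trivial.

We now have $\delta^2L^{g-2}=\delta L^{g-1}=0$, and the Hodge Index Theorem
gives $\delta\equiv0$.
\end{proof}


\section{The cone of curves of the product}\label{sect proof}

We now prove the theorem stated in the introduction. Let $(A,L)$ have an
elliptic specialization over $S\subset\bbC$, with geometric closed fibre
$(A_0,L_0)$. By Lemma \ref{split} there is an integer $e$ such that $eL_0$
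is split. In what follows, $m\ge6$ is any integer for which $mL_0$ is
split, for instance a multiple of $e$.

Given the curve $C$, choose a subfield $k\subset\bbC$, finitely generated
over the fraction field of $S$, over which $L$ and $C$ are defined. This
field is countable. The curves $B$ for which we prove the theorem are those
whose parameter point in $\Pi=|mL|^{g-1}$ lies on no proper closed subset
defined over $\overline k$. In other words, $B$ is the generic complete
intersection for $\kappa=\overline k$ and $\Omega=\bbC$.

The correspondences on $C\times B$ are determined by a classical monodromy
argument (cf.\ \cite{CvdG}):

\begin{lemma}\label{monodromy}
Every homomorphism $JB\to JC$ has a positive multiple which factors through
$JB\to A$. Hence every divisor on $C\times B$ comes from $A$, and
$C\times B$ has Picard number $2+\rk\Hom(A,JC)$.
\end{lemma}

\begin{proof}
A homomorphism $h:JB\to JC$ is defined over a finite extension of $k(\Pi)$.
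It therefore spreads out over a finite \'etale cover of a dense open subset
$U\subset\Pi$ which is defined over $k$, and which thus contains the
parameter point of $B$. So every class $x\in h^*H^1(C,\bbQ)$ has a finite
orbit in $H^1(B,\bbQ)$ under the monodromy of $U$.

Let $Y$ be the smooth surface cut out by the first $g-2$ equations of $B$,
and embed $B$ in a Lefschetz pencil on $Y$. For a vanishing cycle $\gamma$,
the $r$-th power of the Picard--Lefschetz transformation sends $x$ to
$x\pm r\langle x,\gamma\rangle\gamma$. Finiteness of the orbit forces
$\langle x,\gamma\rangle=0$. The orthogonal complement of the vanishing
cycles is $H^1(Y,\bbQ)$, which equals $H^1(A,\bbQ)$ by the Lefschetz
Theorem (see \cite[Chaps.\ 1--3]{Voi}). Thus $h$ kills the kernel of
$H_1(B,\bbQ)\to H_1(A,\bbQ)$, and the first assertion follows.

Given a divisor $\Gamma$, let $n\phi_\Gamma$ factor through
$\phi:A\to JC$. Pulling back a Poincar\'e bundle on $C\times JC$ by
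$1\times\phi$ and adding a suitable line bundle from $C$, we obtain a line
bundle $M$ as in \eqref{from A}. The formula for the Picard number holds
because $JB\to A$ is surjective.
\end{proof}

In view of Lemma \ref{rank one}, what remains is to treat correspondences
of higher rank.

\begin{theorem}\label{positive}
Every effective divisor $\Gamma$ of rank at least two on $C\times B$
satisfies $\Gamma^2>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{monodromy} we can choose $n,M,T$ as in \eqref{from A}. If $S$
is a field, then $mL$ is split and Proposition \ref{split case} applies
directly. So we assume that $S$ is not a field.

We begin by constructing a degeneration in which $B$ stays smooth. The
genus of $C$ is at least two, by the assumption on the rank. After a finite
extension of $k$, there is a discrete valuation ring $R$ with fraction
field $k$ which dominates $S$ and over which $C$ has a semistable model.
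Let $\cA$ be the abelian scheme over $R$ obtained from the one over $S$.
The line bundle $L$ extends to a line bundle $\cL$ on $\cA$, which induces
the given polarization on the special fibre. The higher cohomology of
$m\cL$ vanishes on both fibres. So $\Pi$ extends to a product $\Pi_R$ of
projective spaces over $R$, whose geometric special fibre is
$|mL_0|^{g-1}$.

Let $R'$ be a complete discrete valuation ring with algebraically closed
residue field $\Omega$, which dominates the local ring of $\Pi_R$ at the
generic point of the special fibre, and over whose fraction field $\Gamma$,
$M$, $T$ and the isomorphism \eqref{from A} are defined. Let
$\kappa\subset\Omega$ be the algebraic closure of the residue field of $R$.
From now on all schemes are taken over $R'$.

The universal complete intersection gives a model $\cB\subset\cA$ of $B$.
Its special fibre $B_0$ is the generic complete intersection in $A_0$ with
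respect to $\kappa$, so $\cB$ is smooth over $R'$. Let $\cC$ be the regular
model of $C$ obtained by resolving the base change of the semistable model.
The normalizations $C_j$ of the components of its special fibre either come
from the semistable model over $R$ or are projective lines. Hence they are
all defined over $\kappa$.

We apply Lemma \ref{additivity} with $\cY=\cB$ and $\cZ=\cC$. Both
$\cC\times\cA$ and $\cB$ are regular. By part (b) of the lemma, $M$ and $T$
have extensions $\cM$ and $\cT$ to these schemes such that
\begin{equation}\label{extension}
   \cO(n\cG)\cong\cM|_{\cC\times\cB}+pr_{\cB}^*\cT\ .
\end{equation}
So each of the effective divisors $\Gamma_j$ on $C_j\times B_0$ comes from
$A_0$. By Lemma \ref{rank one}(a) and Proposition \ref{split case} we have
$\Gamma_j^2\ge0$, with strict inequality if $\Gamma_j$ has rank at least
two. It follows that $\Gamma^2\ge0$.

Suppose now that $\Gamma^2=0$. Then every $\Gamma_j$ has square zero and
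rank at most one. Let $Q_j\subset\widehat A_0$ be the abelian subvariety
generated by the differences $\cM^c-\cM^{c'}$ with $c,c'\in C_j$. By
\eqref{extension}, its image $P_j$ in $JB_0$ is the image of the transpose
of $\phi_{\Gamma_j}$. As $\widehat A_0\to JB_0$ is finite, $\dim Q_j$
equals the rank of $\Gamma_j$. We claim:
\begin{itemize}
\item[(*)]
   There are indices $i,j$ such that $Q_i$ and $Q_j$ are distinct elliptic
   curves.
\end{itemize}
The fibres of $\cC$ are geometrically connected, so there is a morphism
$$
   \cC\times\cC\to\widehat{\cA}\ ,\quad(c,c')\mapsto\cM^c-\cM^{c'}\ .
$$
On the generic fibre, the curve traced out by the $M^c$ is neither a point
nor a translate of an elliptic curve, because $\Gamma$ has rank at least
two. Its set of differences is therefore a surface. The image of the
morphism is proper over $R'$, so its special fibre also has dimension at
least two. Hence some $C_i\times C_j$ has a two-dimensional image. This
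image lies in a translate of $Q_i+Q_j$, and both summands have dimension at
most one. This proves (*).

Let $w_i:A_0\to\widehat Q_i$ be the dual of the inclusion of $Q_i$, and put
$\xi_i=w_i^*\cO(0)$. Define $\xi_j$ in the same way. We apply
Lemma \ref{rank one}(b) to $\Gamma_i$ with the two factors exchanged, and
we use \eqref{VP} for the morphism $w_i|_{B_0}$. This shows that for
$c\in C_i$ we have
$$
   (\Gamma_i)^c=r_i\,\xi_i|_{B_0}
   \qquad\mbox{in }\big(\Pic(B_0)/\im\widehat A_0\big)\otimes\bbQ
$$
with a rational number $r_i$. Here $r_i>0$, since an effective divisor of
rank one has positive degree on the fibres of both projections. The
corresponding equation holds for $j$.

On the other hand, by \eqref{extension} the class of $\cO(\cG)^c$ in this
quotient is the same for all points $c$ of the special fibre of $\cC$.
So a positive integral multiple of $r_i\xi_i-r_j\xi_j$, twisted by an
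element of $\widehat A_0$, is trivial on $B_0$. Lemma \ref{detect} gives
$$
   r_i\xi_i\equiv r_j\xi_j\ .
$$
But the homomorphism $A_0\to\widehat A_0$, $x\mapsto t_x^*\xi_i-\xi_i$, has
image $Q_i$, and likewise for $j$. We obtain $Q_i=Q_j$, contrary to (*).
\end{proof}

\begin{proof}[Proof of the theorem stated in the introduction]
The Picard number was computed in Lemma \ref{monodromy}. By
Lemma \ref{rank one}(a) and Theorem \ref{positive} there is no negative
curve on $C\times B$, which proves (a).

Let $\Gamma$ be an irreducible curve. If $\Gamma^2>0$, then by the Hodge
Index Theorem any curve orthogonal to $\Gamma$ would be negative. So
$\Gamma$ is ample by the Nakai--Moishezon Criterion. If $\Gamma^2=0$, then
$\Gamma$ has rank at most one by Theorem \ref{positive}. In rank zero it is
numerically a multiple of a fibre class and hence a fibre of a projection.
In rank one Lemma \ref{rank one}(b) applies. This proves (b).

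Finally, let $(A,L)$ be very general. Then $A$ is simple, so rank one does
not occur by Lemma \ref{monodromy}. That one can take $e=1$ is shown in
part (a) of the next proposition.
\end{proof}

We conclude by verifying the hypothesis of the theorem in the cases listed
in the introduction.

\begin{proposition}\label{examples}
A polarized complex abelian variety $(A,L)$ has an elliptic specialization
in each of the following cases:
\begin{itemize}
\item[\rm(a)]
   $(A,L)$ is very general of a given dimension and type. The
   specialization can then be chosen such that $mL_0$ is split for all
   $m\ge3$.
\item[\rm(b)]
   $A$ is of CM type.
\item[\rm(c)]
   $A$ is a surface.
\end{itemize}
\end{proposition}

\begin{proof}
(a) After adding a level structure, $(A,L)$ defines a complex point of an
irreducible fine moduli variety over $\overline\bbQ$. For very general
$(A,L)$ this point lies over the generic point, and so it embeds the
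function field into $\bbC$. The moduli variety has a $\overline\bbQ$-point
corresponding to a product of elliptic curves with a product polarization
of the given type. We let $S$ be the local ring at this point.

(b) The pair $(A,L)$ is defined over a number field. By Chebotarev's
Theorem there are infinitely many primes $p$ whose Frobenius element, in
the compositum of the Galois closures of the CM fields involved, is complex
conjugation. At a place of good reduction over such a prime, the
Shimura--Taniyama formula shows that all slopes are $1/2$. The reduction is
then geometrically isogenous to a power of a supersingular elliptic curve
(see \cite{Tat}). We let $S$ be the local ring at this place.

(c) Spread $(A,L)$ out to a polarized abelian scheme over a finitely
generated subring $S'\subset\bbC$, and choose a homomorphism from $S'$ to a
number field. Its image is integral at all but finitely many places. By
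\cite{SSTT} and \cite{Tay}, an abelian surface over a number field has
infinitely many places of good reduction at which the reduction is not
geometrically simple. Hence some geometric fibre over $S'$ is isogenous to
a product of two elliptic curves, and we let $S$ be the corresponding
localization of $S'$.
\end{proof}


\end{document}
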